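\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\PP}{\mathbb{CP}{}^{1}}
\newcommand{\CP}{\mathbb{CP}{}^{2}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title[The Matsumoto-Cadavid-Korkmaz fibration via conics]
{Sections of the Matsumoto-Cadavid-Korkmaz Lefschetz fibration via conics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hamada proved that the Matsumoto-Cadavid-Korkmaz Lefschetz fibration has four or
eight disjoint $(-1)$-sections, according to the parity of the genus, that this
is optimal in genus at least two, and that several minimal Lefschetz pencils
support it. We give a short proof by writing down an equation for the fibration.
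The equation defines a family of conics, and the sections are the lines in the
singular conics. The resulting pencils are holomorphic.
\end{abstract}

\maketitle

\section{Introduction}

A Lefschetz pencil is said to \textit{support} the Lefschetz fibration obtained
by blowing up its base points. Finding a supporting pencil for a given fibration
amounts to finding disjoint \textit{$(-1)$-sections}, that is, sections of
self-intersection $-1$. We call a pencil \textit{minimal} if its total space
contains no smoothly embedded sphere of self-intersection $-1$.

For the fibration of Matsumoto~\cite{Matsumoto}, Cadavid~\cite{Cadavid} and
Korkmaz~\cite{Korkmaz} (MCK for short), this problem was solved by
Hamada~\cite[Theorems 2 and 7]{Hamada}. He found four disjoint $(-1)$-sections
when the genus $g$ is even and eight when it is odd, and showed that these
numbers are maximal for $g\geq2$. He also showed that there are at least three,
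respectively two, nonisomorphic supporting minimal pencils. His proof lifts the
monodromy to surfaces with boundary through a sequence of braid calculations and
lantern substitutions. Maximality comes from the classification of symplectic
$4$-manifolds of Kodaira dimension $-\infty$, and the total spaces of the pencils
are found with a spin criterion. Recent work continues to rely on these lifts.
Lee and Serv\'an~\cite{LeeServan} use two of them, and prove them in an appendix
by computations in mapping class groups. For the related fibrations of Gurtas,
sections were obtained by Akhmedov and Saglam~\cite{AkhmedovSaglam} from those of
a hyperelliptic fibration~\cite{Tanaka}; see the account
in~\cite{AkhmedovSakalli}, which refers to Hamada for the MCK fibration of even
genus.

Our purpose is to prove both of Hamada's theorems, for every genus, without
lifting the monodromy (Theorems~\ref{thm:sections} and~\ref{thm:pencils}). We
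show that the MCK fibration is the projection to $[s_0:s_1]\in\PP$ of a complex
surface
\begin{equation}\label{eq:X}
  w^2=(u+2v)\,s_0^2-(u+v)\,s_1^2 ,
\end{equation}
where $u$ and $v$ are sections of a line bundle of degree two or four on a curve
$\Gamma$ of genus $\lfloor g/2\rfloor$. Over each point of $\Gamma$ this is a
conic, and over four or eight points the conic is a pair of lines. Any choice of
one line from each pair is a set of disjoint $(-1)$-sections. Different choices
give the different pencils, and maximality is a matter of linear algebra.

Double covers of products have a long history in this subject. Matsumoto's
fibration and its relatives are commonly described by resolving a double cover of
$\Gamma\times S^2$ branched along a nodal union of horizontal and vertical
curves, and then perturbing two non-Lefschetz
fibers~\cite{Matsumoto,FintushelStern,AkhmedovMonden}. Smooth branch curves give
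the classical model of the hyperelliptic fibration on a rational surface
(see~\cite[Lemma 5]{Auroux} for genus two), and they appear for arbitrary
$\Gamma$ in the study of slopes~\cite[Example 4.1]{BarjaStoppino}. What we add is
a choice of smooth branch curve for which the MCK vanishing cycles and the
sections can both be read off directly. Exchanging the two lines of a conic is
the classical elementary transformation of a ruled surface. The two invariants by
which we distinguish pencils are the ones Hamada used.

We fix our conventions, referring to~\cite{GompfStipsicz} for Lefschetz
fibrations and to~\cite{BHPV} for double covers and blowing down. The
right-handed Dehn twist along $c$ is $t_c$, and products in the mapping class
group $\Mod(\Sigma_g)$ are applied from right to left. Thus, if a system of
vanishing paths leaves the base point in \textit{clockwise} order and has
vanishing cycles $c_1,\dots,c_N$, the monodromy factorization is
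$t_{c_1}\cdots t_{c_N}=1$. A relatively minimal Lefschetz fibration over $S^2$ of
genus $g\geq1$ with at least one critical point is determined up to isomorphism
by this factorization, taken up to simultaneous conjugation
(\cite{Kas,Matsumoto} for $g\geq2$, \cite{Moishezon} for $g=1$). For $g=1$ it is
determined by the number of critical points alone~\cite{Moishezon}.

To define the MCK fibration, let $g\geq1$, let $A_1,\dots,A_{2g+1}$ be the
standard chain of curves on $\Sigma_g$, and put $t_i=t_{A_i}$. Set
\begin{equation}\label{eq:B}
  B_k=(t_k\cdots t_2t_1)(t_1t_2\cdots t_{2g-k})(A_{2g+1-k})
  \qquad(0\leq k\leq g).
\end{equation}
The boundary of a regular neighborhood of $A_1\cup\dots\cup A_g$ is one curve $C$
if $g$ is even, and two curves $a,b$ if $g$ is odd. These are Korkmaz's
descriptions of the curves that are usually given by a
picture~\cite[Lemma 3.3 and the proof of Theorem 3.4]{Korkmaz}. The \textit{MCK
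Lefschetz fibration} $f_W\colon X_W\to S^2$ is the one with monodromy
factorization $W=1$, where
\[
  W=\begin{cases}
    (t_{B_0}t_{B_1}\cdots t_{B_g}t_C)^2 & \text{if $g$ is even},\\
    (t_{B_0}t_{B_1}\cdots t_{B_g}t_a^2t_b^2)^2 & \text{if $g$ is odd}.
  \end{cases}
\]

Section~\ref{S:basic} redraws these curves and computes the monodromy
of~\eqref{eq:X} in general. In Section~\ref{S:model} we choose the data so that
this monodromy is $W$. The two theorems are deduced in Section~\ref{S:sections}.

\section{Basic constructions}\label{S:basic}

\subsection{The MCK curves as diameters}\label{S:diameters}
Put $n=g+1$. On the circle $|z|=1/2$ take points $P_1,\dots,P_n$ in the open
first quadrant, in counterclockwise order, and put $P_{n+j}=-P_j$. Our model of
$\Sigma_g$ is the compact Riemann surface
\begin{equation}\label{eq:F}
  F:\quad y^2=\prod_{k=0}^{g}(z^2-x_k),\qquad x_k=P_{n-k}^2 ,
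\end{equation}
the double cover of the $z$-sphere branched at $P_1,\dots,P_{2n}$. For $i<j$ let
$A_{i,j}\subset F$ be the simple closed curve over the straight chord
$[P_i,P_j]$. The standard chain is $A_i=A_{i,i+1}$.

\begin{lemma}\label{lem:diameters}
After applying one orientation-preserving diffeomorphism of $F$ to all the curves
in $W$, the following holds up to isotopy. The curve $B_k$ is the preimage of the
diameter $\{z: z^2\in[0,x_k]\}$. The curve $C$, or the pair $a\cup b$, is the
preimage of $\R\cup\{\infty\}$, and also the preimage of $i\R\cup\{\infty\}$.
\end{lemma}

\begin{proof}
The twist $t_i$ covers the counterclockwise half-twist about $[P_i,P_{i+1}]$. So
$t_i(A_{i+1,j})=A_{i,j}$ for $j>i+1$, and \eqref{eq:B} reads
$B_k=t_k\cdots t_1(A_{1,2n-k})$. Let
\[
  H=(t_1\cdots t_g)(t_1\cdots t_{g-1})\cdots(t_1)
\]
be the lift of Garside's half-twist on the first $n$ points. It satisfies
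$Ht_i=t_{n-i}H$ for $1\leq i\leq g$~\cite{Garside}. For $j>n$ the twists
$t_1,\dots,t_{g-1}$ fix $A_{n,j}$, so $H(A_{n,j})=A_{1,j}$. Therefore
\[
  H(A_{n-k,2n-k})=H\,t_{n-k}\cdots t_{n-1}(A_{n,2n-k})
  =t_k\cdots t_1(A_{1,2n-k})=B_k ,
\]
and $A_{n-k,2n-k}$ lies over the stated diameter. We apply $H^{-1}$, which fixes
$C$, or $a$ and $b$. These curves lie over the boundary of any disk that contains
the polygonal arc $P_1\cdots P_n$ in its interior and contains no other branch
point. The upper half-plane and the right half-plane are both such disks.
\end{proof}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=1.15,every node/.style={font=\small}]
  \draw[dotted] (0,0) circle (1.1);
  \draw[thick] (-1.6,0)--(1.6,0) node[right]{$C$};
  \foreach \ang/\lab in {70/0,45/1,20/2}{
    \draw[thick] (\ang:1.1)--(\ang+180:1.1);
    \fill (\ang:1.1) circle (1.5pt);
    \fill (\ang+180:1.1) circle (1.5pt);
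    \node at (\ang:1.42) {$B_{\lab}$};}
  \draw[->] (2.4,0)--(3.6,0) node[midway,above]{$x=z^2$};
  \begin{scope}[xshift=5.2cm]
    \draw[thick] (0,0) node[below]{$0$}--(1.7,0) node[right]{$\infty$};
    \foreach \ang/\lab in {140/0,90/1,40/2}{
      \draw[thick] (0,0)--(\ang:0.9);
      \fill (\ang:0.9) circle (1.5pt);
      \node at (\ang:1.18) {$x_{\lab}$};}
  \end{scope}
\end{tikzpicture}
\caption{The images of the MCK curves for $g=2$.}
\end{figure}

\subsection{A Lefschetz fibration from a meromorphic function}\label{S:general}
In this subsection $\pi\colon F\to\Gamma$ is any double cover of compact
connected Riemann surfaces, and $\varphi\colon\Gamma\to\PP$ is a holomorphic map
of degree $m\geq2$ such that
\begin{enumerate}
\item[(A)] $0$ is a regular value of $\varphi$, and $\varphi^{-1}(0)$ is the
branch locus of $\pi$;
\item[(B)] the critical points of $\varphi$ are simple and have distinct images,
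none of which is $-1$ or $-2$.
\end{enumerate}
Let $\gamma_1,\dots,\gamma_N$ be embedded paths from $0$ to the $N$ critical
values, which are disjoint except at $0$, leave $0$ in clockwise order, and avoid
$-1$ and $-2$. The component $\alpha_i$ of $\varphi^{-1}(\gamma_i)$ through the
critical point is an arc joining two branch points of $\pi$. Hence
$c_i=\pi^{-1}(\alpha_i)$ is a simple closed curve on $F$.

Like every double cover, $F$ has an equation $w^2=u$ in the total space of a
holomorphic line bundle $L$ on $\Gamma$. Here $u$ is a section of $L^2$ with
simple zeros exactly at $\varphi^{-1}(0)$. So $v=u/\varphi$ is a holomorphic
section of $L^2$ having no zero in common with $u$. Let $X$ be the surface
defined by~\eqref{eq:X} in the total space of $L\boxtimes\mathcal O(1)$ over
$\Gamma\times\PP$, and let
\[
  f\colon X\to\PP,\qquad \rho\colon X\to\Gamma
\]
be the two projections.

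\begin{proposition}\label{prop:monodromy}
The surface $X$ is smooth, and $f$ is a holomorphic Lefschetz fibration with
fiber $F$ and monodromy factorization $(t_{c_1}\cdots t_{c_N})^2=1$.
\end{proposition}

\begin{proof}
Put $s=s_1/s_0$. The surface $X$ is a double cover of $\Gamma\times\PP$ branched
along the curve
\[
  \varphi(p)=q(s),\qquad\text{where } q(s)=\frac{s^2-2}{1-s^2}.
\]
The map $q$ has degree two and critical values $q(0)=-2$ and $q(\infty)=-1$. Its
zeros are $\pm\sqrt2$. We take $\sqrt2$ as base point; the fiber there is
$w^2=-u$, a copy of the cover $F\to\Gamma$.

Away from the ramification curve, $X$ is smooth and $f$ is a submersion. Near a
ramification point, $X$ is given by $w^2=q(s)-\varphi(p)$, after choosing a chart
on the target of $q$ and $\varphi$ and rescaling $w$. If $d\varphi\neq0$ there,
then $(w,s)$ are coordinates on $X$ and $f$ is again a submersion. If
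$d\varphi=0$, then $dq\neq0$ by (B), and in suitable coordinates $\xi$ on
$\Gamma$ and $\sigma$ on the base the equation is $\sigma=w^2+\xi^2$. Thus $X$ is
smooth and $f$ is Lefschetz, with one critical point over each of the $2N$ points
that $q$ maps to critical values of $\varphi$.

Let $\gamma_i^{\pm}$ be the lift of $\gamma_i$ under $q$ that starts at
$\pm\sqrt2$. For $s\in\gamma_i^\pm$, consider the subarc of $\alpha_i$ lying over
the part of $\gamma_i$ from $q(s)$ to the critical value. It meets the branch
locus $\varphi^{-1}(q(s))$ of $f^{-1}(s)\to\Gamma$ exactly in its endpoints, so
its preimage in $f^{-1}(s)$ is a circle. As $s$ runs along $\gamma_i^\pm$, these
circles shrink to the critical point and sweep out the thimble. The vanishing
cycle of $\gamma_i^\pm$ is therefore the preimage of $\alpha_i$ in
$f^{-1}(\pm\sqrt2)$.

It remains to compare these two fibers. Choose an arc $\delta$ from $0$ to $-2$
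that avoids $-1$, meets the $\gamma_i$ only at $0$, and leaves $0$ between
$\gamma_N$ and $\gamma_1$. Then $q^{-1}(\delta)$ is an arc from $\sqrt2$ to
$-\sqrt2$. The paths $\gamma_1^+,\dots,\gamma_N^+$, followed by $N$ parallel
copies of $q^{-1}(\delta)$ prolonged by $\gamma_1^-,\dots,\gamma_N^-$, form a
clockwise system of vanishing paths for $f$. While $s$ traverses
$q^{-1}(\delta)$, the point $q(s)$ runs along $\delta$ and back. So the branch
points $\varphi^{-1}(q(s))$ are carried by an isotopy of $\Gamma$ followed by its
reverse, which returns each $\alpha_i$ to itself. Taking preimages of the moving
arcs, we see that the vanishing cycles of our system are
$c_1,\dots,c_N,c_1,\dots,c_N$.
\end{proof}

\section{A holomorphic model of the MCK fibration}\label{S:model}

We return to the curve~\eqref{eq:F} and take the quotient by $z\mapsto-z$:
\[
  \Gamma:\quad y^2=\prod_{k=0}^{g}(x-x_k),\qquad \pi(z,y)=(z^2,y).
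\]
The compact Riemann surface $\Gamma$ has genus $h=\lfloor g/2\rfloor$. The cover
$\pi$ is obtained by adjoining $\sqrt x$, so it is branched where $x$ has a zero
or pole of odd order. The function $x$ has two simple zeros. It has one double
pole if $g$ is even, and two simple poles if $g$ is odd. Note also that
$x_0,\dots,x_g$ lie in clockwise order on the upper half of the circle $|x|=1/4$.

\subsection{The case of even genus}\label{S:even}
Take $\varphi=x$, so that $m=2$. The critical values are $x_0,\dots,x_g,\infty$,
and (A) and (B) hold. As paths take the segments $[0,x_0],\dots,[0,x_g]$ and the
positive real ray $[0,\infty]$. By Lemma~\ref{lem:diameters} the curves $c_i$ are
$B_0,\dots,B_g,C$.

\subsection{The case of odd genus}
Take $\varphi=r(x)$ with $r(x)=x/(1+x^2)$, so that $m=4$. Since $r$ has simple
zeros at $0$ and $\infty$, (A) holds. The map $r$ identifies $x$ with $1/x$ and
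has critical points $\pm1$. Hence the critical points of $\varphi$ are simple.
They are the points $(x_k,0)$, the two points with $x=1$, and the two points with
$x=-1$. As paths take the images under $r$ of the segments
\[
  [0,x_0],\ \dots,\ [0,x_g],\ [0,1],\ [-1,0].
\]
These images are disjoint except at $0$, are in clockwise order, and lie in the
closed disk of radius $1/2$. The first $g+1$ give the arcs $x^{-1}([0,x_k])$,
hence the curves $B_0,\dots,B_g$. The last two are $[0,1/2]$ and $[-1/2,0]$,
whose preimages under $r$ are the positive and negative real rays. Their
preimages in $F$ thus lie over $z\in\R\cup\{\infty\}$ and
$z\in i\R\cup\{\infty\}$. By Lemma~\ref{lem:diameters}, each of these two paths
gives the pair $a,b$.

Condition (B) fails only because each of the values $\pm1/2$ is shared by two
critical points, and we separate them in the usual way. On a small disk around
one point of each pair, compose $\varphi$ with a diffeomorphism of the image disk
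that is the identity near the boundary and a small translation near the center.
Give $\Gamma$ and $F$ the complex structures pulled back by the new $\varphi$ and
by $\varphi\circ\pi$. Each of the last two paths splits into two parallel paths,
and the arcs $\alpha_i$ change only by an isotopy relative to $\varphi^{-1}(0)$.
Now (A) and (B) hold, and the curves $c_i$ are $B_0,\dots,B_g$ followed by two
copies of the pair $a,b$. As $a$ and $b$ are disjoint, Hurwitz moves put the last
four in the order $a,a,b,b$.

\subsection*{Summary}
For either parity, Proposition~\ref{prop:monodromy} gives the factorization
$W=1$. Hence $f\colon X\to\PP$ \textit{is the MCK Lefschetz fibration}, with
$m=2$ for even $g$ and $m=4$ for odd $g$.

\section{Sections and supporting pencils of the MCK fibration}\label{S:sections}

\subsection{The $(-1)$-sections}
We now turn to the other projection $\rho\colon X\to\Gamma$. By~\eqref{eq:X}, its
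fiber over $p$ is a conic in the coordinates $[s_0:s_1:w]$, which is smooth
unless $\varphi(p)\in\{-2,-1\}$. By (B) there are exactly $2m$ such points
$p_1,\dots,p_{2m}$. Over $p_j$ exactly one of the two coefficients vanishes, so
the conic is a pair of lines
\[
  E_j,\,E_j':\qquad w=\pm\lambda s_1\quad\text{or}\quad w=\pm\lambda s_0
  \qquad(\lambda\neq0).
\]
Each line is a graph over $[s_0:s_1]$, that is, a section of $f$. If $R$ is a
smooth fiber of $\rho$, then
\[
  0=E_j\cdot R=E_j\cdot(E_j+E_j')=E_j^2+1,
\]
and likewise for $E_j'$. Lines over different points are disjoint. So
\textit{any choice of one line over each $p_j$ gives $2m$ disjoint
$(-1)$-sections}.

Blowing down the chosen lines yields a complex surface $M$ with a holomorphic
Lefschetz pencil supporting $f$. Every fiber of the induced map $M\to\Gamma$ is a
reduced smooth rational curve, so $M$ is an $S^2$-bundle over $\Gamma$. In
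particular $b_2(X)=2m+2$.

Suppose that $g\geq2$, and let $S_1,\dots,S_l\subset X$ be disjoint smoothly
embedded spheres of self-intersection $-1$. Their orthogonal complement
$V\subset H_2(X;\Q)$ is nondegenerate and has dimension $2m+2-l$. Since $\Gamma$
has positive genus, $\rho|_{S_i}$ has degree zero, which says that
$S_i\cdot R=0$. Thus $[R]\in V$. This class has square zero, and it is nonzero
because $R$ has intersection number two with a fiber of $f$. A nondegenerate
space containing a nonzero isotropic vector has dimension at least two, so
$l\leq2m$. We have proved the first of Hamada's theorems.

\begin{theorem}\label{thm:sections}
The MCK Lefschetz fibration of genus $g\geq1$ has four disjoint $(-1)$-sections
if $g$ is even, and eight if $g$ is odd. For $g\geq2$ it has no larger set of
disjoint $(-1)$-sections; indeed $X_W$ contains no larger set of disjoint
smoothly embedded $(-1)$-spheres. \qed
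\end{theorem}

\subsection{The supporting pencils}
For $g\geq2$ all the pencils just constructed are minimal. Indeed, a
$(-1)$-sphere in $M$ could be moved off the base points, and would then
contradict Theorem~\ref{thm:sections}.

\subsubsection{Diffeomorphism types}\label{S:diffeo}
There are two oriented $S^2$-bundles over $\Sigma_h$. Every smooth section of
$\Sigma_h\times S^2$ has even square, and every smooth section of
$\Sigma_h\mathbin{\tilde\times}S^2$ has odd square. Their intersection forms are
even and odd, respectively.

Let $M$ be obtained by blowing down $E_1,\dots,E_{2m}$. Take a smooth section $S$
of $M\to\Gamma$ that misses the base points, and regard it as a surface in $X$.
Then $S\cdot E_j=0$ for all $j$, and so $S\cdot E_1'=S\cdot R=1$. If we blow down
$E_1',E_2,\dots,E_{2m}$ instead, $S$ becomes a section of square $S^2+1$. Thus
changing one line changes the diffeomorphism type, and \textit{both bundles occur
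for every $g\geq1$}.

This gives two nonisomorphic minimal pencils for every $g\geq2$. For $g=1$ the
nontrivial bundle is not minimal, but $S^2\times S^2$ is. In that case a generic
pencil of cubics on $\CP$ is a second minimal pencil supporting $f$, since both
have twelve critical points.

\subsubsection{Isomorphism classes}
Let $g$ be even. The $B_k$ are nonseparating by~\eqref{eq:B}, so $f$ has exactly
two reducible fibers. Each of them divides the four base points of a pencil
between its two components. The resulting unordered pair of partitions of $4$ is
an isomorphism invariant of the pencil.

To compute it, let $p_\infty\in\Gamma$ be the pole of $x$. In
Section~\ref{S:even} we may take $L=\mathcal O(p_\infty)$, $u=xe^2$ and $v=e^2$,
where $e$ is the canonical section of $L$. Then \eqref{eq:X} reads
\[
  w^2=\bigl((x+2)-(x+1)s^2\bigr)e^2 .
\]
The reducible fibers lie over $s=\pm1$, and each has the two components
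$w=\pm e$. The lines are $w=\pm se$ over the two points with $x=-2$, and
$w=\pm e$ over the two points with $x=-1$. Choose the lines
\[
  w=\varepsilon_1se,\qquad w=\varepsilon_2se,\qquad
  w=\varepsilon_3e,\qquad w=\varepsilon_4e\qquad(\varepsilon_j=\pm1).
\]
They meet the components with signs
$(\varepsilon_1,\varepsilon_2,\varepsilon_3,\varepsilon_4)$ over $s=1$, and those
with signs $(-\varepsilon_1,-\varepsilon_2,\varepsilon_3,\varepsilon_4)$ over
$s=-1$. Table~\ref{T:even} lists three choices with different invariants. For the
last column, note that a component $w=\pm e$ is a section of $\rho$ of square
$-1$. If it meets $j$ of the chosen lines, it becomes a section of square $j-1$
in $M$.

\begin{table}[htbp]
\caption{Three pencils for even $g$.}\label{T:even}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c||ccc}\hline
$(\varepsilon_1,\varepsilon_2,\varepsilon_3,\varepsilon_4)$
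 & over $s=1$ & over $s=-1$ & total space\\ \hline
$(+,+,+,-)$ & $3+1$ & $3+1$ & $\Sigma_{g/2}\times S^2$\\
$(+,+,+,+)$ & $4+0$ & $2+2$ & $\Sigma_{g/2}\mathbin{\tilde\times}S^2$\\
$(+,-,+,-)$ & $2+2$ & $2+2$ & $\Sigma_{g/2}\mathbin{\tilde\times}S^2$\\ \hline
\end{tabular}
\end{table}

Together with Section~\ref{S:diffeo}, this proves Hamada's second theorem, with
the additional information that the pencils are holomorphic.

\begin{theorem}\label{thm:pencils}
The MCK Lefschetz fibration of genus $g\geq1$ is supported by at least three
pairwise nonisomorphic minimal Lefschetz pencils if $g$ is even, and by at least
two if $g$ is odd. Each of the two oriented $S^2$-bundles over
$\Sigma_{\lfloor g/2\rfloor}$ carries a supporting pencil. All of these pencils
can be chosen holomorphic. \qed
\end{theorem}

\section{Final remarks}

\subsection*{By-products}
The argument needs only the definition of the curves in $W$. It reproves the
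relation $W=1$, and the fact that $X_W$ is a ruled surface over
$\Sigma_{\lfloor g/2\rfloor}$ blown up four or eight times.
Theorem~\ref{thm:pencils} also gives an affirmative answer
to~\cite[Question 11]{Hamada}, which asks for holomorphic pencils on ruled
surfaces with the same genus and the same numbers of critical points and base
points as his.

\subsection*{Comparison with Hamada's lifts}
Hamada's method yields something that ours does not, namely explicit
factorizations of the boundary multi-twist, which are needed in applications such
as~\cite{LeeServan}. The three rows of Table~\ref{T:even} have the same
invariants as his types I$A$ (or II$A$), I$B$ and II$B$, respectively. We have
not shown that our pencils are isomorphic to his, and so we make no claim
about~\cite[Question 10]{Hamada}, which asks whether each of his particular types
is holomorphic.

\end{document}
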